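\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\Hs}{\mathcal H}
\newcommand{\K}{\mathcal K}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}

\title{On the twisted representations of the $SU(n)_k$ net}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof of Xu's classification of the solitons of the
$SU(n)_k$ net twisted by the outer automorphism, and of the irreducible
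representations of the fixed point subnet. Instead of counting solitons,
we recover from each of them a representation of the twisted loop group.
The proof does not use complete rationality, fusion rules or lattice nets.
\end{abstract}

\section{Introduction}

Let $\A$ be the conformal net of $SU(n)$ at level $k$, and let $\Z_2$ act
on it by complex conjugation $\tau$. We take $n\geq3$, so that $\tau$ is
outer. Xu proved in \cite{X3} that the irreducible $\tau$-twisted solitons
of $\A$ correspond bijectively to the irreducible level $k$ positive energy
representations of the twisted loop group, and he listed the irreducible
representations of the orbifold $\A^{\Z_2}$. Our purpose is to give a
simpler proof of this theorem (cf.\ Th.~\ref{main}).

In \cite{X3} the solitons are built from twisted representations of lattice
nets (cf.\ \cite{DX}, \cite{BK}). A count, based on a theorem of \cite{BEK},
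then shows that none is missing. The count needs the complete rationality of
$\A$ and of $\A^{\Z_2}$, so it rests on the computation of fusion in
\cite{Wa1} and on \cite{X1}, \cite{X2} and \cite{KLM}.

Here we invert the construction. A twisted loop is a product of loops with
small support, and these act in any twisted soliton. If the soliton is
irreducible, Schur's lemma shows that the resulting operator is independent
of the factorization up to a phase. So the twisted loop group acts
projectively. We identify this action by restricting it to finitely many
copies of $SU(2)$. From the theory of nets we need only the basic local
properties of $\A$ and Weiner's general theorem on positivity of energy.
These are stated as (A1)--(A4) below.

Several of the ideas come from earlier work. The fermionic construction in
\S\ref{construct}, including the device of making $\tau$ inner in an
orthogonal group, is given for even $n$ by Wassermann in \S4 and \S7 of
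\cite{Wa2}, which continues \cite{Ve}. The fact that tensor powers of level
one representations contain all the others is also used in \cite{X3} and
\cite{Wa2}; we include a proof. The passage from representations of a net to
representations of a loop group was made in the untwisted case by Henriques
\cite{He}, through a colimit theorem (see also \cite{AGT}), and for the
twisted Heisenberg group by Mar\'{\i}n-Salvador \cite{MS2}. Our shortcut by
Schur's lemma is modelled on the treatment of diffeomorphisms in \cite{DFK}
and \cite{KL}. The elementary Lemmas \ref{relations} and \ref{unique} take
the place of smoothness and classification theorems such as those of
\cite{Ze} and \cite{JN}. Finally, \S\ref{induction} is a Hilbert space
version, for $\Z_2$, of the induction of \cite{LR}. Its conclusions are
known for all finite groups (cf.\ \cite{KLX}, \cite{Mu}, and \cite{MS1} for
nets which are not rational), but this case has a short direct proof.

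In \S2 we fix notation and prove the general lemmas on induction and on
twisted loop groups. In \S3 we construct the solitons, show that there are no
others, and deduce the theorem.

\section{Conformal nets and loop groups}

Put $G=SU(n)$ and $\tau(g)=\bar g$, and fix an integer $k\geq1$. We identify
$S^1$ with $\R/\Z$. Let $\I$ be the set of nonempty open intervals of $\R$ of
length less than $1$. For a function $f$ on $\R$ put $f^t(x)=f(x-t)$.
Hilbert spaces are separable. A projective representation is a strongly
continuous homomorphism into $PU(\Hs)$. We represent its values by
unitaries, and write $\doteq$ for equality up to a phase.

\subsection{Loop groups of type A}

We use three groups of smooth maps $f:\R\to G$. The loop group $LG$ is
defined by $f(x+1)=f(x)$, and the twisted loop group $L_\tau G$ by
$f(x+1)=\overline{f(x)}$. For $I\in\I$, the group $L_IG$ consists of the
maps equal to $1$ outside a compact subset of $I$. We embed $L_IG$ in $LG$ by
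periodic extension. For $g\in L_IG$ we let $\varphi(g)\in L_\tau G$ be the
twisted loop equal to $g$ on $I$ and to $1$ outside $I+\Z$.

\begin{lemma}\label{fragment}
(1) Let $\delta>0$. Then $L_IG$ is generated by its elements with support of
diameter less than $\delta$. As $I$ varies, the images of these elements
under $\varphi$ generate $L_\tau G$.

(2) $L_IG$ is generated by commutators.
\end{lemma}

\begin{proof}
Since $G$ is connected and simply connected, $L_IG$ and $L_\tau G$ are path
connected. So they are generated by elements $e^X$ uniformly close to $1$.
A partition of unity $(\chi_j)$ on $S^1$ gives $e^X=\prod_je^{\chi_jX}$,
which proves (1).

Choose $a_j\in G$ and $X_j\in su(n)$ such that the vectors
$a_jX_ja_j^{-1}-X_j$ form a basis of $su(n)$. Then
$(t_j)\mapsto\prod_ja_je^{t_jX_j}a_j^{-1}e^{-t_jX_j}$ is a chart of $G$ at
$1$. Hence any $g\in L_IG$ uniformly close to $1$ has this form with
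$t_j\in C_c^\infty(I)$. Replacing $a_j$ by an element of $L_IG$ equal to
$a_j$ on the support of $g$ proves (2).
\end{proof}

Let $U$ be the vacuum representation of $LG$ at level $k$, and let
$\A(I)=U(L_IG)''$. Thus $\A(I+1)=\A(I)$. Rotations act by isomorphisms
$\alpha_t:\A(I)\to\A(I+t)$ with $\alpha_t(U(g))\doteq U(g^t)$. We use the
following standard facts (cf.\ \cite{GF} and \cite{Wa1} for the first two,
and Chapter 4 of \cite{PS} for the third). None of them involves fusion.

\begin{itemize}
\item[(A1)] $\A$ is an irreducible, local, diffeomorphism covariant net. It
is strongly additive: $\A(I)=\A(I_1)\vee\A(I_2)$ if $I_1,I_2$ are the
components of $I$ with one point removed.
\item[(A2)] If $\Phi$ is a positive energy representation of $LG$ at level
$k$, then $\A(I)$ has a normal representation which sends $U(g)$ to
$\Phi(g)$, up to a phase, for all $g\in L_IG$.
\item[(A3)] Fix $0\neq X\in su(n)$. There is a real constant $c\neq0$ such
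that, at any level $\ell$ and for real $a,b\in C^\infty(S^1)$, the operators
representing $e^{aX}$ and $e^{bX}$ have group commutator
$\exp(ic\ell\int a\,db)$.
\end{itemize}

\subsection{The orbifold}

The representations $U$ and $U\circ\tau$ are intertwined by a unitary which
fixes the vacuum and commutes with the diffeomorphisms. So $\tau$ acts on
each $\A(I)$ as an automorphism of order two, with
$\tau(U(g))\doteq U(\bar g)$. The fixed point subnet $\B=\A^{\Z_2}$ is again
diffeomorphism covariant, and each $\B(I)$ is a type III factor.

Call $a$ \emph{odd} if $\tau(a)=-a$. Every $\A(I)$ contains an odd unitary
$u$, so that
\[
\A(I)=\B(I)\oplus u\B(I).
\]
Indeed, polar decomposition gives a nonzero odd partial isometry $v$. Take
$u=b_1^*vb_2$, where $b_1,b_2\in\B(I)$ are isometries with range projections
$vv^*$ and $v^*v$.

\begin{definition}
A representation of $\A$ over $\R$ is a family of normal representations
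$\pi_I$ of $\A(I)$, $I\in\I$, on one Hilbert space, such that $\pi_J$ extends
$\pi_I$ when $I\subset J$. It is a DHR representation if $\pi_{I+1}=\pi_I$
for all $I$. It is a twisted representation if $\pi_{I+1}=\pi_I\tau$ for all
$I$. Representations over $\R$ and DHR representations of $\B$ are defined in
the same way.
\end{definition}

Our last input is the main theorem of \cite{We}. It holds for every
diffeomorphism covariant net, and we apply it to $\B$.

\begin{itemize}
\item[(A4)] For each DHR representation $\beta$ of $\B$ there is a strongly
continuous unitary group $R_\beta(t)$ with positive generator such that
$\Ad R_\beta(t)\circ\beta_I=\beta_{I+t}\circ\alpha_t$.
\end{itemize}

Twisted representations $\pi$ of $\A$ will be matched with projective
representations $\rho$ of $L_\tau G$ by the formula
\begin{equation}\label{key}
\pi_I(U(g))\doteq\rho(\varphi(g)),\qquad I\in\I,\quad g\in L_IG.
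\end{equation}

\begin{lemma}\label{phase}
(1) Two normal representations of $\A(I)$ which agree up to phases on
$U(L_IG)$ are equal.

(2) Let $\rho$ be a projective representation of $L_\tau G$, and suppose that
for each $I$ there is a normal representation $\pi_I$ satisfying \eqref{key}.
Then the $\pi_I$ are unique and form a twisted representation, denoted by
$\rho_\tau$. It has the same closed invariant subspaces as $\rho$. For two
such representations, $\rho\simeq\rho'$ if and only if
$\rho_\tau\simeq\rho'_\tau$.
\end{lemma}

\begin{proof}
The phases in (1) form a character of $L_IG$, which is trivial by Lemma
\ref{fragment}(2). In (2), uniqueness and compatibility with inclusions follow
from (1). So does $\pi_{I+1}=\pi_I\tau$, because $g$ and
$x\mapsto\overline{g(x-1)}$ have the same image under $\varphi$. The remaining
claims follow from (1) and the fact that the $\varphi(g)$ generate $L_\tau G$.
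\end{proof}

After the change of variable $x=2\theta$, the soliton $\rho_\tau$ of
\cite{X3} is specified by \eqref{key} for the $SO(n)$-conjugates of diagonal
exponentials. These generate a dense subgroup of $L_IG$, so the two meanings
of $\rho_\tau$ agree.

\subsection{Induction and restriction}\label{induction}

Let $\beta$ be a representation of $\B$ over $\R$ on $\Hs_\beta$. Give
$\Hs_I=\A(I)\otimes_{\B(I)}\Hs_\beta$ the inner product
\[
\langle a\otimes\xi,a'\otimes\xi'\rangle
=\tfrac12\big\langle\xi,\beta_I\big(a^*a'+\tau(a^*a')\big)\xi'\big\rangle .
\]
For any odd unitary $u\in\A(I)$, the space $\Hs_I$ is the orthogonal sum of
its even part $1\otimes\Hs_\beta=\Hs_\beta$ and its odd part
$u\otimes\Hs_\beta$. It follows that $\A(I)$ acts normally by left
multiplication, and that the natural map $\Hs_I\to\Hs_J$ is unitary for
$I\subset J$. Since $\R$ is simply connected, these maps identify all the
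$\Hs_I$ consistently with one graded Hilbert space. We obtain a representation
$\Ind\beta$ of $\A$ over $\R$.

For any representation $\pi$ of $\A$ over $\R$ we have
\begin{equation}\label{frob}
\Hom_\B(\beta,\pi)\cong\Hom_\A(\Ind\beta,\pi),\qquad
\Ind(\pi|_\B)\simeq\pi\oplus\pi\tau .
\end{equation}
The first map sends $T$ to $a\otimes\xi\mapsto\pi_I(a)T\xi$, and its inverse is
restriction to $\Hs_\beta$. The second is
$a\otimes\xi\mapsto2^{-1/2}(\pi_I(a)\xi,\pi_I(\tau a)\xi)$. Together they give
\[
\Hom_\B(\pi,\pi')\cong\Hom_\A(\pi,\pi')\oplus\Hom_\A(\pi\tau,\pi'),
\]
and Schur's lemma yields the following.

\begin{lemma}\label{restrict}
Let $\pi,\pi'$ be irreducible representations of $\A$ over $\R$. If
$\pi\tau\simeq\pi$, then $\pi|_\B$ is the sum of two inequivalent irreducible
representations $\pi_+,\pi_-$. Otherwise $\pi|_\B$ is irreducible. The
restrictions of $\pi$ and $\pi'$ are disjoint unless $\pi'\simeq\pi$ or
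$\pi'\simeq\pi\tau$.
\end{lemma}

\begin{lemma}\label{sign}
Let $\beta$ be an irreducible DHR representation of $\B$, and let
$\pi=\Ind\beta$. The commutant of $\pi$ is $\C$ or $\C\oplus\C$. There is a
sign $Z_\beta$ such that $\pi_{I+1}(a)=Z_\beta\pi_I(a)$ for all $I$ and all odd
$a\in\A(I)$. Thus $\pi$ is DHR if $Z_\beta=1$ and twisted if $Z_\beta=-1$.
\end{lemma}

\begin{proof}
The grading operator implements $\tau$, so the commutant is graded. An even
element of the commutant is scalar on the cyclic subspace $\Hs_\beta$, and
hence is scalar. If $y\neq0$ and $y'$ are odd elements of it, then $yy^*$ and
$y^*y'$ are scalars, so $y'\in\C y$. This proves the first claim.

Let $J$ be an interval lying strictly between $I$ and $I+1$. By locality,
$\pi_J(\A(J))$ commutes with the ranges of both $\pi_I$ and $\pi_{I+1}$. For
$b\in\B(I)$ the operators $\pi_I(b)$ and $\pi_{I+1}(b)$ agree on $\Hs_\beta$,
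which is cyclic for $\pi_J(\A(J))$. So they are equal. Consequently the even
unitary
\[
Z=\pi_I(u)^*\pi_{I+1}(u)
\]
does not depend on the odd unitary $u\in\A(I)$. It is therefore unchanged when
$I$ is enlarged, and so is independent of $I$. Every $J$ lies strictly between
$I$ and $I+1$ for some $I$. Hence $Z$ commutes with $\pi$ and is a scalar.
Finally $Z^2=1$, because $u^2\in\B(I)$.
\end{proof}

\begin{lemma}\label{energy}
Let $\pi$ be an irreducible twisted representation of $\A$. Then
$\pi\tau\simeq\pi$. Moreover there is a unitary group $R(t)=e^{2\pi itL}$, with
the spectrum of $L$ contained in $\frac12\Z_{\geq0}$, such that
$\Ad R(t)\circ\pi_I=\pi_{I+t}\circ\alpha_t$.
\end{lemma}

\begin{proof}
By Lemma \ref{restrict} the DHR representation $\pi|_\B$ has an irreducible
summand $\beta$. By \eqref{frob}, $\pi$ is a summand of $\Ind\beta$. The formula
$R(t)(a\otimes\xi)=\alpha_t(a)\otimes R_\beta(t)\xi$ defines a strongly
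continuous unitary group implementing the rotations in $\Ind\beta$. It permutes
the minimal projections of the commutant. There are at most two of these, so by
continuity it fixes them. Hence $R(t)$ restricts to $\pi$.

Since $\alpha_1$ is the identity, $R(1)$ intertwines $\pi$ with $\pi\tau$, and
$R(2)$ is a scalar. So $\pi|_\B=\pi_+\oplus\pi_-$, and $R(t)$ preserves both
summands, again by continuity. On each of them it differs from $R_{\pi_\pm}(t)$
by a character of $\R$, by Schur's lemma. Thus $L$ is bounded below and has
spectrum in a coset of $\frac12\Z$. It remains to add a constant to $L$.
\end{proof}

\subsection{Restriction to the punctured circle: Solitons}

A \emph{soliton} is a compatible family of normal representations $\pi_I$
given only for the $I\in\I$ contained in $(0,1)$. Let $\sigma$ be the
representation of $\B$ on the odd part of the vacuum space of $\A$. Following
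\cite{X3}, we call an irreducible soliton \emph{$\tau$-twisted} if its
restriction to $\B$ extends to a DHR representation, and an irreducible summand
$\beta$ of this has monodromy
$\varepsilon(\beta,\sigma)\varepsilon(\sigma,\beta)=-1$. Here $\varepsilon$ is
the DHR braiding. The next lemma only translates this definition into ours.

\begin{lemma}\label{soliton}
Restriction to $(0,1)$ is a bijection from the classes of irreducible twisted
representations of $\A$ onto the classes of irreducible $\tau$-twisted solitons.
\end{lemma}

\begin{proof}
We first check that the monodromy of an irreducible DHR representation $\beta$
with $\sigma$ is $Z_\beta$. Take intervals $J_-<J<J_+$ inside some $I\in\I$, and
odd unitaries $u_-,u,u_+$ localized in them. Realize $\beta$ on the vacuum space
of $\B$, localized in $J$, and realize $\sigma$ as $\Ad u$. The unitaries
$y_\pm=u_\pm u^*$ transport $\sigma$ to $J_\pm$. By definition, the two braidings
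$\varepsilon(\beta,\sigma)$ and $\varepsilon(\sigma,\beta)^*$ are
$y_\pm^*\beta_I(y_\pm)$. So the monodromy, or its inverse, is
$y_+^*\beta_I(b)y_-$, where $b=y_+y_-^*=u_+u_-^*$. Let $I_1$ be the convex hull
of $J_+$ and $J_-+1$, which does not meet $J+\Z$. With $\pi=\Ind\beta$ we have,
on $\Hs_\beta$,
\[
b=\beta_{I_1}(b)=\pi_{J_+}(u_+)\pi_{J_-+1}(u_-)^*
=Z_\beta\,\pi_{J_+}(u_+)\pi_{J_-}(u_-)^*=Z_\beta\,\beta_I(b).
\]
Hence the monodromy is $Z_\beta$.

By strong additivity, twisted representations have the same intertwiners as
their restrictions to $(0,1)$. So restriction preserves irreducibility and
inequivalence. If an irreducible twisted representation contains $\beta$, then
it is a summand of $\Ind\beta$. Hence $Z_\beta=-1$, and the soliton is
$\tau$-twisted. Conversely, let an irreducible soliton contain $\beta$, with
$Z_\beta=-1$. The first isomorphism in \eqref{frob} holds equally over $(0,1)$.
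So the soliton is a summand of the restriction of the twisted representation
$\Ind\beta$, and hence is the restriction of a summand.
\end{proof}

\subsection{Twisted loop group}\label{twisted}

Write $z^r=e^{2\pi irx}$, and let $l$ be the rank of $so(n)$. Let
$w_j=(\mathbf e_{2j-1}+i\mathbf e_{2j})/\sqrt2$, where the $\mathbf e_j$ are the
standard basis vectors. We use the usual Cartan subalgebra and positive roots
of $so(n,\C)$, for which $w_j$ has weight $\epsilon_j$ and $w_1$ is a highest
weight vector. Let $e_p$, $e_p^*$, $h_p=[e_p,e_p^*]$, for $1\leq p\leq l$, be
Chevalley generators, regarded as constant loops. Put
\[
e_0=z^{1/2}\,\bar w_1\bar w_1^{T},\qquad h_0=[e_0,e_0^*].
\]
For $0\leq p\leq l$, the elements $X_p=e_p-e_p^*$, $X_p'=i(e_p+e_p^*)$ and $ih_p$
integrate to a homomorphism $SU(2)\to L_\tau G$. We refer to it as $SU(2)_p$.

The complex twisted polynomial loop algebra is the sum of the spaces
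$z^r so(n,\C)$ and $z^{r+1/2}\mathfrak p$ for $r\in\Z$, where $\mathfrak p$
consists of the traceless symmetric matrices. The $so(n)$-module $\mathfrak p$
is irreducible with lowest weight vector $\bar w_1\bar w_1^T$, and
$[\mathfrak p,\mathfrak p]=so(n,\C)$. Hence
\begin{equation}\label{chevalley}
[e_p,e_q^*]=0\qquad(p\neq q),
\end{equation}
and the $e_p,e_p^*$ generate this loop algebra. It follows that \emph{the groups
$SU(2)_p$ generate a dense subgroup of $L_\tau G$}. Indeed, the Lie product and
commutator formulas hold in every $C^r$ norm. So the closure of this subgroup
contains the exponentials of all polynomial twisted loops in $su(n)$, hence all
exponentials, and these generate $L_\tau G$.

A \emph{positive energy representation} of $L_\tau G$ is a projective
representation $\rho$, together with a unitary group $R(t)=e^{2\pi itL}$, such
that $R(t)\rho(f)R(t)^*\doteq\rho(f^t)$ and $L$ has spectrum in
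$\frac12\Z_{\geq0}$. One usually also asks that the eigenspaces of $L$ be finite
dimensional. We do not, but for irreducible $\rho$ this will follow from
Prop.~\ref{embed}.

Projective representations of $SU(2)$ and $Spin(n)$ lift uniquely to unitary
representations. So $\rho$ gives representations of $Spin(n)$ and of each
$SU(2)_p$. Let $E_p,F_p,H_p$ be the operators corresponding to $e_p,e_p^*,h_p$.
By uniqueness of the lifts, $Spin(n)$ commutes with $L$, and the rotations and
the maximal torus of $Spin(n)$ act on $E_p,F_p$ by the same characters as on
$e_p,e_p^*$. In particular $E_0$ lowers $L$ by $\frac12$.

Put $c_p=1$ if $p$ is a spin node, that is, if $p=l$, or if $n$ is even and
$p=l-1$. Put $c_p=2$ for all other $p$, including $p=0$. In the usual
coordinates $h_0=-\epsilon_1$, so that $\sum_pc_ph_p=0$. Therefore $2H_0$ and
$-\sum_{p\geq1}c_pH_p$ generate the same projective one-parameter group, and
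\begin{equation}\label{level}
\ell=\sum_{p=0}^lc_pH_p
\end{equation}
is a scalar. This scalar is the \emph{level} of $\rho$: the right side is the
canonical central element of the twisted affine algebra (cf.\ Chapters 6 and 8
of \cite{Kac}). Levels add under tensor products.

A \emph{weight vector} is a joint eigenvector of $L$ and the $H_p$. The linear
span $D$ of the weight vectors is dense.

\begin{lemma}\label{relations}
For each $p$, every vector of $D$ lies in a finite dimensional
$SU(2)_p$-invariant subspace of $D$. On $D$ we have $[E_p,F_q]=\delta_{pq}H_p$.
\end{lemma}

\begin{proof}
Put $C_0=4L+H_0$, and $C_p=L$ for $p\geq1$. Then $C_p$ commutes with $SU(2)_p$.
We claim that $C_p-H_p$ is bounded below. This is clear for $p=0$. For $p\geq1$
the loop $f(x)=e^{2\pi ixh_p}$ lies in $L_\tau G$, and
\[
\rho(f)^*R(t)\rho(f)\doteq\rho(f^{-1}f^t)R(t)\doteq e^{2\pi it(L-H_p)}.
\]
So $L-H_p$ is conjugate to $L$ plus a constant, and the claim follows. Thus $H_p$
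is bounded above on each eigenspace of $C_p$, and only finitely many spins of
$SU(2)_p$ occur there. Every weight vector lies in such an eigenspace, and
$E_p,F_p$ shift weights. This proves the first statement.

For the second we may assume $p\neq q$. Writing $(a,b)=aba^{-1}b^{-1}$, let
\[
\gamma(s)=(e^{sX_p},e^{sX_q})\,(e^{sX'_p},e^{sX'_q})\in L_\tau G.
\]
Since $[X_p,X_q]+[X_p',X_q']=-2([e_p,e_q^*]+[e_p^*,e_q])=0$ by
\eqref{chevalley}, we have $\gamma(s)=1+O(s^3)$ in every $C^r$ norm. Hence
$\gamma(m^{-1/2})^j\to1$ as $m\to\infty$, uniformly for $0\leq j\leq m$. Let
$\Theta_m$ be conjugation by $\rho(\gamma(m^{-1/2}))$ on the Hilbert--Schmidt
operators. By continuity of $\rho$, the isometries $\Theta_m^j$ tend strongly to
the identity, uniformly for $0\leq j\leq m$.

Let $\xi$ be a unit weight vector, and let $P$ be the projection onto $\C\xi$.
Represent $\rho(\gamma(s))$ by the same word $\Gamma(s)$ in the unitaries of
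$SU(2)_p$ and $SU(2)_q$. By the first statement, the computation of
$\Gamma(s)\xi$ takes place in a finite dimensional subspace of $D$. So Taylor
expansion gives
\[
\Gamma(s)\xi=\xi+s^2\zeta+O(s^3),\qquad
\zeta=-2[E_p,F_q]\xi-2[F_p,E_q]\xi .
\]
Therefore $m(\Theta_mP-P)$ converges to
$Q=|\zeta\rangle\langle\xi|+|\xi\rangle\langle\zeta|$. As in the proof of
Trotter's formula, write
\[
\Theta_m^mP-P=\frac1m\sum_{j=0}^{m-1}\Theta_m^j\big(m(\Theta_mP-P)\big).
\]
The left side tends to $0$ and the right side to $Q$, so $Q=0$. The vectors
$\xi$, $[E_p,F_q]\xi$ and $[F_p,E_q]\xi$ lie in three different weight spaces, so
they are orthogonal. Hence $\zeta=Q\xi=0$, and then $[E_p,F_q]\xi=0$.
\end{proof}

A \emph{highest weight vector} is a unit weight vector $v$ killed by all the
$E_p$. Its \emph{labels} are the integers $\mu_p\geq0$ with $H_pv=\mu_pv$. Such a
vector always exists: take a highest weight vector for $Spin(n)$ in the lowest
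eigenspace of $L$.

\begin{lemma}\label{unique}
Let $\rho,\rho'$ be positive energy representations with highest weight vectors
$v,v'$ having the same labels. If $\rho$ is irreducible, then it is equivalent
to a subrepresentation of $\rho'$, with $L$ preserved up to an additive constant.
\end{lemma}

\begin{proof}
By Lemma \ref{relations} we can move any $E_p$ to the right through a product of
$F_q$'s. So the span of the vectors $F_{p_1}\cdots F_{p_r}v$ is invariant under
all $E_p,F_p,H_p$, and the inner products of these vectors depend only on the
labels. Hence $F_{p_1}\cdots F_{p_r}v\mapsto F_{p_1}\cdots F_{p_r}v'$ defines an
isometry which intertwines the $E_p,F_p,H_p$, and intertwines $L$ up to a
constant. By the first part of Lemma \ref{relations} it intertwines each
$SU(2)_p$. These groups generate a dense subgroup, so the closures of the two
spans carry equivalent projective representations of $L_\tau G$. By
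irreducibility the first closure is the whole space of $\rho$.
\end{proof}

\section{The orbifold associated with the outer automorphism}

\subsection{Construction of solitons}\label{construct}

\subsubsection{Level one}

We recall the spin representation (cf.\ Chapters 10 and 12 of \cite{PS}). Let
$\K$ be a real Hilbert space, and let $V\subset\K\otimes\C$ be a subspace whose
conjugate is $V^\perp$. The Fock space $\Lambda V$ is an irreducible module for
the Clifford algebra of $\K$. Changing $V$ in finitely many dimensions gives an
equivalent module. Now take the real Hilbert space $\K_0=L^2(S^1,\R^{2N})$, and
let $V$ differ in finitely many dimensions from the span of the negative
frequencies. Then the action of $LSO(2N)$ on $\K_0$ is implemented on
$\Lambda V$ by a projective representation $\Phi$. For
$G\subset SU(N)\subset SO(2N)$, the restriction of $\Phi$ to $LG$ has positive
energy and level one.

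Let $N$ be whichever of $n$ and $n+1$ is even. Choose an orthogonal complex
structure $\mathbf j$ on $\R^N$. Define a one-parameter subgroup $\eta$ of
$SO(2N)$, acting on $\C^N=\R^N\oplus i\R^N$, by
\[
\eta(x)(a+ib)=a+ie^{\pi x\mathbf j}b .
\]
Then $\eta(1)$ is complex conjugation, so $\eta f\eta^{-1}$ is periodic for
$f\in L_\tau G$. We define a projective representation of $L_\tau G$ by
\[
\Psi(f)=\Phi(\eta f\eta^{-1}).
\]
For $I\in\I$ choose a loop $\eta_I\in LSO(2N)$ equal to $\eta$ on $I$. Then
\begin{equation}\label{local}
\Psi(\varphi(g))\doteq\Phi(\eta_I)\Phi(g)\Phi(\eta_I)^*,\qquad g\in L_IG.
\end{equation}

\begin{lemma}\label{levelone}
$\Psi$ has positive energy and level one, and its energy spaces are finite
dimensional. On the zero energy space $S$, the group $Spin(n)$ acts by the
restriction of the sum of the two half-spin representations of $Spin(N)$.
\end{lemma}

\begin{proof}
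Let $\K\subset L^2(\R/2\Z,\C^N)$ be the real subspace defined by
$\xi(x+1)=\overline{\xi(x)}$. Its complexification is $L^2(\R/2\Z,\C^N)$. Put
\[
W=\operatorname{span}(\bar w_1,\dots,\bar w_{N/2}),\qquad
V=W\oplus\bigoplus_{r\in\frac12\Z,\ r>0}z^{-r}\C^N .
\]
The conjugate of $V$ with respect to $\K$ is $V^\perp$. Multiplication by $\eta$
is an isomorphism $\K\to\K_0$. It sends a suitable Fourier basis to a Fourier
basis, and shifts frequencies by $0$ or $\pm\frac12$. So $\eta V$ differs in
finitely many dimensions from the span of the negative frequencies. We may
therefore realize $\Psi$ on $\Lambda V$, where $\Psi(f)$ implements
multiplication by $f$ on $\K$.

Translations preserve $V$, and they give $z^{-r}\C^N$ the energy $r$. Let $R(t)$
be their action on $\Lambda V$. Implementers are unique up to a phase, so
$R(t)\Psi(f)R(t)^*\doteq\Psi(f^t)$. The energy spaces are finite dimensional.
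The zero energy space $S=\Lambda W$ is the irreducible module for the Clifford
algebra of the constants $\R^N\subset\K$, so $Spin(n)$ acts on it as stated.

The vacuum $\Omega\in\Lambda^0V$ has weight $(\frac12,\dots,\frac12)$, so
$H_p\Omega=\delta_{pl}\Omega$ for $p\geq1$. Both $e_0$ and $e_0^*$ preserve $V$,
because $e_0W=0$ and $e_0z^{-1/2}\C^N\subset W$. Hence $SU(2)_0$ preserves
$\C\Omega$, and $H_0\Omega=0$. By \eqref{level} the level is $c_l=1$.
\end{proof}

\subsubsection{General level}

\begin{proposition}\label{embed}
Let $\rho$ be an irreducible positive energy representation of $L_\tau G$. Its
level $\ell$ is a nonnegative integer, and $\rho$ is contained in
$\Psi^{\otimes\ell}$. In particular its energy spaces are finite dimensional.
\end{proposition}

\begin{proof}
If $p$ is a spin node, then $S$ contains the $p$-th fundamental representation
of $Spin(n)$. For the other $p\geq1$ this representation is $\Lambda^p\C^n$,
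which occurs in $S\otimes S\simeq\Lambda\C^N$. So does the trivial representation
$\Lambda^0\C^n$, which we assign to $p=0$. For each $p$ let
$v_p\in S^{\otimes c_p}$ be a corresponding unit highest weight vector for
$Spin(n)$. It has energy zero, so $E_0v_p=0$. We have $H_qv_p=\delta_{pq}v_p$ for
$q\geq1$. By \eqref{level} the same holds for $q=0$, since $\Psi^{\otimes c_p}$
has level $c_p$.

Let $\mu_0,\dots,\mu_l$ be the labels of a highest weight vector of $\rho$. Then
$\ell=\sum_pc_p\mu_p$, and $\bigotimes_pv_p^{\otimes\mu_p}$ is a highest weight
vector of $\Psi^{\otimes\ell}$ with the same labels. Now apply Lemma \ref{unique}.
\end{proof}

\begin{corollary}\label{exist}
Every irreducible positive energy representation $\rho$ of $L_\tau G$ at level
$k$ defines, by \eqref{key}, an irreducible twisted representation $\rho_\tau$ of
$\A$. Moreover $\rho_\tau\simeq\rho'_\tau$ if and only if $\rho\simeq\rho'$.
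\end{corollary}

\begin{proof}
Apply (A2) to $\Phi^{\otimes k}$ and conjugate by $\Phi(\eta_I)^{\otimes k}$. By
\eqref{local} this gives a normal representation of $\A(I)$ satisfying
\eqref{key} for $\Psi^{\otimes k}$. It restricts to the subspace of $\rho$ given
by Prop.~\ref{embed}. The claims follow from Lemma \ref{phase}.
\end{proof}

\subsection{Exhaustion of the irreducible $\tau$-twisted solitons}

\begin{proposition}\label{glue}
Every irreducible twisted representation $\pi$ of $\A$ equals $\rho_\tau$ for some
irreducible positive energy representation $\rho$ of $L_\tau G$ at level $k$.
\end{proposition}

\begin{proof}
Write $\pi[g]=\pi_I(U(g))$ for $g\in L_IG$. Say that a unitary $Y$
\emph{implements} $f\in L_\tau G$ if
\begin{equation}\label{implement}
Y\pi[g]Y^*\doteq\pi[fgf^{-1}]\qquad\text{for all }I\in\I,\ g\in L_IG.
\end{equation}
By Lemma \ref{phase}(1), a unitary implementing $1$ commutes with $\pi$, so it is
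a scalar. Hence the twisted loops which have an implementer form a subgroup, and
the implementers define a homomorphism $\rho$ from this subgroup to $PU(\Hs)$.

We claim that $\pi[f]$ implements $\varphi(f)$ for $f\in L_JG$. By Lemma
\ref{fragment}(1) it suffices to check \eqref{implement} when $|I|+|J|<1$. In that
case some $I_1\in\I$ contains both $I$ and an integer translate $J+m$. On $I_1$
the twisted loop $\varphi(f)$ equals $f_1(x)=\tau^m(f(x-m))$, which belongs to
$L_{J+m}G$. Since $\pi$ is twisted, $\pi[f_1]\doteq\pi[f]$. The claim follows by
applying $\pi_{I_1}$ to $U(f_1)U(g)U(f_1)^*\doteq U(f_1gf_1^{-1})$.

The $\varphi(f)$ generate $L_\tau G$. So $\rho$ is defined on the whole group and
satisfies \eqref{key}, and it is irreducible because $\pi$ is. To prove
continuity, choose a real $\chi\in C^\infty(S^1)$ such that $\chi$ and $1-\chi$
each vanish on some arc. Then
$\rho(e^X)\doteq\rho(e^{\chi X})\rho(e^{(1-\chi)X})$. Each factor has the form
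$\pi_I(U(g))$, with $I$ fixed and $g$ depending continuously on $X$. As $\pi_I$ is
normal, $\rho$ is continuous near $1$, and hence everywhere.

The group $R(t)$ of Lemma \ref{energy} satisfies
$R(t)\rho(f)R(t)^*\doteq\rho(f^t)$ for $f=\varphi(g)$, and therefore for all $f$.
So $\rho$ has positive energy. Let $\ell$ be its level. For real
$a,b\in C_c^\infty(I)$ and $X$ as in (A3), consider the commutator of
$\rho(\varphi(e^{aX}))$ and $\rho(\varphi(e^{bX}))$. By \eqref{key} it is
$\exp(ick\int a\,db)$. By Prop.~\ref{embed} and \eqref{local} it is
$\exp(ic\ell\int a\,db)$. The integral takes every real value, so $\ell=k$.
\end{proof}

For an irreducible DHR representation $\lambda$ of $\A$ put
$\bar\lambda=\lambda\tau$. These representations are customarily labelled by the
level $k$ weights of $SU(n)$ (cf.\ \cite{Wa1}, \cite{X1}, \cite{KLM}). In that
labelling $\bar\lambda$ has the conjugate weight, as one sees on the lowest
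energy space, so our notation agrees with \cite{X3}. The labelling plays no part
in the proof.

\begin{theorem}[Xu]\label{main}
(1) The map $\rho\mapsto\rho_\tau$ is a bijection from the classes of irreducible
positive energy representations of $L_\tau SU(n)$ at level $k$ onto the classes of
irreducible $\tau$-twisted solitons of $\A$.

(2) Up to equivalence, each irreducible DHR representation of $\A^{\Z_2}$ occurs
exactly once in the following list:
\begin{itemize}
\item[(a)] the two summands $\lambda_+,\lambda_-$ of the restriction of $\lambda$,
for each irreducible DHR representation $\lambda\simeq\bar\lambda$ of $\A$;
\item[(b)] the common restriction of $\lambda$ and $\bar\lambda$, for each
unordered pair of irreducible DHR representations
$\lambda\not\simeq\bar\lambda$ of $\A$;
\item[(c)] the two summands $\rho_+,\rho_-$ of the restriction of $\rho_\tau$, for
each $\rho$ as in (1).
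\end{itemize}
All the representations in the list are irreducible.
\end{theorem}

\begin{proof}
Part (1) follows from Cor.~\ref{exist}, Prop.~\ref{glue} and Lemma \ref{soliton}.

By Lemma \ref{energy} we have $\rho_\tau\tau\simeq\rho_\tau$. A twisted
representation is never equivalent to a DHR representation, since
$\pi_I(u)\neq-\pi_I(u)$ for a unitary $u$. So Lemma \ref{restrict} shows that the
restrictions split as stated in (2), and that the members of the list are
irreducible and pairwise inequivalent. Now let $\beta$ be any irreducible DHR
representation of $\A^{\Z_2}$. By Lemma \ref{sign}, $\Ind\beta$ has an irreducible
summand $\pi$, which is either DHR or twisted. By \eqref{frob} the restriction of
$\pi$ contains $\beta$. In the first case $\beta$ occurs in (a) or (b). In the
second it occurs in (c), by Prop.~\ref{glue}.
\end{proof}

It is noted in \cite{X3} that this list gives a unitary modular tensor category.
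That corollary follows from Th.~\ref{main} just as it does there, by the complete
rationality of $\A^{\Z_2}$ (cf.\ \cite{X2}, \cite{KLM}). The classification itself
does not need complete rationality.

{\footnotesize
\begin{thebibliography}{99}
\bibitem{AGT} M. S. Adamo, L. Giorgetti and Y. Tanimoto, \emph{Representations of
conformal nets associated with infinite-dimensional groups}, arXiv:2508.07109.
\bibitem{BK} B. Bakalov and V. G. Kac, \emph{Twisted modules over lattice vertex
algebras}, in Lie Theory and Its Applications in Physics V, World Scientific,
2004, 3--26.
\bibitem{BEK} J. B\"ockenhauer, D. E. Evans and Y. Kawahigashi, \emph{Chiral
structure of modular invariants for subfactors}, Comm. Math. Phys. 210 (2000),
733--784.
\bibitem{DFK} C. D'Antoni, K. Fredenhagen and S. K\"oster, \emph{Implementation of
conformal covariance by diffeomorphism symmetry}, Lett. Math. Phys. 67 (2004),
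239--247.
\bibitem{DX} C. Dong and F. Xu, \emph{Conformal nets associated with lattices and
their orbifolds}, Adv. Math. 206 (2006), 279--306.
\bibitem{GF} F. Gabbiani and J. Fr\"ohlich, \emph{Operator algebras and conformal
field theory}, Comm. Math. Phys. 155 (1993), 569--640.
\bibitem{He} A. Henriques, \emph{Loop groups and diffeomorphism groups of the
circle as colimits}, arXiv:1706.08471.
\bibitem{JN} B. Janssens and K.-H. Neeb, \emph{Positive energy representations of
gauge groups I: Localization}, arXiv:2108.03501.
\bibitem{Kac} V. G. Kac, \emph{Infinite Dimensional Lie Algebras}, 3rd ed.,
Cambridge University Press, 1990.
\bibitem{KLX} V. G. Kac, R. Longo and F. Xu, \emph{Solitons in affine and
permutation orbifolds}, Comm. Math. Phys. 253 (2005), 723--764.
\bibitem{KL} Y. Kawahigashi and R. Longo, \emph{Classification of local conformal
nets. Case $c<1$}, Ann. of Math. 160 (2004), 493--522.
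\bibitem{KLM} Y. Kawahigashi, R. Longo and M. M\"uger, \emph{Multi-interval
subfactors and modularity of representations in conformal field theory}, Comm.
Math. Phys. 219 (2001), 631--669.
\bibitem{LR} R. Longo and K.-H. Rehren, \emph{Nets of subfactors}, Rev. Math.
Phys. 7 (1995), 567--597.
\bibitem{MS1} A. Mar\'{\i}n-Salvador, \emph{Balanced tensor categories of
representations of fixed-points conformal nets}, arXiv:2606.06402.
\bibitem{MS2} A. Mar\'{\i}n-Salvador, \emph{The crossed braided tensor category of
twisted and untwisted representations of the Heisenberg conformal net},
arXiv:2608.02574.
\bibitem{Mu} M. M\"uger, \emph{Conformal orbifold theories and braided crossed
$G$-categories}, Comm. Math. Phys. 260 (2005), 727--762.
\bibitem{PS} A. Pressley and G. Segal, \emph{Loop Groups}, Oxford University
Press, 1986.
\bibitem{Ve} R. W. Verrill, \emph{Positive energy representations of
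$L^\sigma SU(2r)$ and orbifold fusions}, Ph.D. thesis, University of Cambridge.
\bibitem{Wa1} A. Wassermann, \emph{Operator algebras and conformal field theory
III}, Invent. Math. 133 (1998), 467--538.
\bibitem{Wa2} A. Wassermann, \emph{Subfactors and Connes fusion for twisted loop
groups}, arXiv:1003.2292.
\bibitem{We} M. Weiner, \emph{Conformal covariance and positivity of energy in
charged sectors}, Comm. Math. Phys. 265 (2006), 493--506.
\bibitem{X1} F. Xu, \emph{Jones--Wassermann subfactors for disconnected
intervals}, Commun. Contemp. Math. 2 (2000), 307--347.
\bibitem{X2} F. Xu, \emph{Algebraic orbifold conformal field theories}, Proc.
Natl. Acad. Sci. USA 97 (2000), 14069--14073.
\bibitem{X3} F. Xu, \emph{On affine orbifold nets associated with outer
automorphisms}, arXiv:1002.2710.
\bibitem{Ze} C. Zellner, \emph{On the existence of regular vectors},
arXiv:1510.08727.
\end{thebibliography}}

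\end{document}
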